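# A short proof of the Krylov–Safonov estimate on random data clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo, Blanc and Parviainen proved an asymptotic Hölder estimate for functions satisfying Pucci-type inequalities on a random geometric graph. We give a short proof that works directly on the graph. It uses no extension to the continuum, no convex envelope, no barrier and no covering lemma. The only result quoted is Bernstein's inequality. The proof also improves the failure probability from $2n\exp(-cn\varepsilon^{3N+4})$ to $2n\exp(-cn\varepsilon^{N+2})$.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be open. Let $\phi$ be a Lipschitz probability density on $\Omega$ with $0<\phi_0\le\phi\le\phi_1$, and let $\mathcal X=\{Z_1,\dots,Z_n\}$ consist of independent samples from $\phi$. Fix $\Lambda,\tau\ge1$ and $\beta=1-\alpha\in(0,1]$. A constant is *universal* if it depends only on $N,\beta,\Lambda,\tau,\phi_0,\phi_1$ and $\operatorname{Lip}\phi$.

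Balls are open, and $\langle u\rangle_B$ is the arithmetic mean of $u$ over the data points in $B$. For $x\in\mathcal X$, the extremal operators of [1] are

$$
\mathcal L^+u(x)=\frac1{\varepsilon^2}\Big[\alpha\max_{(y,y')}\frac{u(y)+u(y')}2+\beta\langle u\rangle_{B_\varepsilon(x)}-u(x)\Big],
\qquad \mathcal L^-u=-\mathcal L^+(-u).
$$

The maximum is over the pairs $y,y'\in\mathcal X$ with

$$
|y-x|<\Lambda\varepsilon,\qquad |y+y'-2x|<\tau\varepsilon^2. \tag{1}
$$

The pair $(x,x)$ always qualifies.

**Theorem 1.** *There are universal constants $c,C>0$ and $\gamma\in(0,1)$ such that, for every $n\ge1$ and $\varepsilon\in(0,1]$, the following statement holds with probability at least $1-2n\exp(-cn\varepsilon^{N+2})$.*

*Let $B_{2R}\subset\Omega$ be any ball of radius $2R\le2$, and let $\rho>0$. Let $u:\mathcal X\cap B_{2R}\to\mathbb R$ be any function such that*

$$\mathcal L^+u(x)\ge-\rho,\qquad \mathcal L^-u(x)\le\rho$$

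*at every $x\in\mathcal X$ with $B_{(\Lambda+\tau)\varepsilon}(x)\subset B_{2R}$. Then, for all data points $x,x'$ in the concentric ball $B_R$,*

$$
|u(x)-u(x')|\le C\big(\operatorname{osc}u+R^2\rho\big)\Big(\frac{|x-x'|+\varepsilon}{R}\Big)^{\gamma}. \tag{2}
$$

This contains the main theorem of Arroyo, Blanc and Parviainen [1, Theorem 4.4]. That theorem gives the bound $C(|x-x'|^\gamma+\varepsilon^\gamma)$ for $\varepsilon<\varepsilon_0R$, with probability at least $1-2n\exp(-c_0n\varepsilon^{3N+4})$. The inclusion $B_{2R}\subset\Omega$ and the factor $R^{-\gamma}$ are implicit in its statement; they enter through Theorems 4.3 and 8.4 of [1].

### Previous proofs

To my knowledge, [1] contains the only previous proof. It extends $u$ to $\Omega$ by a transport map at scale $\varepsilon^3$ and compares the graph operators with continuum operators. For those it proves an Aleksandrov–Bakelman–Pucci (ABP) estimate, constructs a barrier, and derives two measure estimates. It concludes with a stopped Calderón–Zygmund decomposition and a level-set iteration, taking several steps from [2, 3].

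The scheme of an ABP estimate, a barrier and a covering argument goes back to Krylov and Safonov [8]. Kuo and Trudinger [9] developed it for difference operators. De Silva and Savin [7] developed it for functions that behave like solutions only above a fixed scale.

For differential equations, the simplest proof I know is Mooney's [11], recently extended to parabolic equations by Sen [14]. It removes the covering argument. It uses paraboloid envelopes, Alexandrov's theorem, the area formula, and a radial comparison function that keeps contact points near their vertices. Its key step, that supersolutions have no upward corners, is infinitesimal and is not directly available on a graph. The recent entropy method presented in [10] gives a new route to the ABP ingredient and keeps the other two.

### What is new

We touch a function from below by paraboloids, following Cabré [5] and Savin [13]. As in [11], we compare different openings globally. Three observations shorten the argument.

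1. **A count over openings replaces both the covering lemma and the envelopes.** Divide space into cells of size comparable to $\varepsilon$. Once a cell has been touched, the vertices of much steeper paraboloids touching it occupy at most $5/4$ of its volume. Each cell therefore exceeds this bound for at most one opening in a geometric sequence. Averaging over the sequence shows that most cells are touched.
2. **Touching $\log u$ replaces the barrier.** The inequality that controls $\log u$ near a contact point also forces that point to be close to the vertex.
3. **Only point counts and barycentres need to concentrate.** These do not involve $u$. Hence the dependence of $u$ on the cloud, a central difficulty in [1], plays no role.

The logarithm is a classical device in Harnack inequalities [12, 15]. Estimates for vertices in terms of contact points above a fixed scale appear in [7]. Concentration of local averages is standard for graph Laplacians; see for example [6].

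As motivation only, here is the mechanism for a smooth positive supersolution of a uniformly elliptic equation. Where a paraboloid of opening $t$ touches $v=\log u$ from below, one has $|\nabla v|^2+|D^2v|\le Ct$. At such a point, the contact-to-vertex map $x\mapsto x+\nabla v(x)/t'$ for an opening $t'\gg t$ has Jacobian $1+O(t/t')$. Lemma 2 is the discrete form of this fact.

## 2. Contact points

Sections 2–4 are deterministic. In them $X\subset\mathbb R^N$ is any finite set, $\langle f\rangle_B$ is the mean of $f$ over $X\cap B$, and $L\ge1$ and $\lambda\in(0,1]$ are fixed. Put

$$
\kappa=(5/4)^{1/N}-1\le\frac14,\qquad \eta=\frac{\kappa}{20\sqrt N}\le\frac1{80}.
$$

A *small ball* is a ball of radius $\eta\varepsilon$. A *step at* $x\in X$ is a probability measure $p$ on $X$ with two properties:

- **(S1)** $p$ is supported in $B_{L\varepsilon}(x)$, and $\big|\int(z-x)\,dp(z)\big|\le L\varepsilon^2$.
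- **(S2)** Every small ball $B\subset B_\varepsilon(x)$ meets $X$, and $\int f\,dp\ge\lambda\langle f\rangle_B$ for all $f\ge0$.

We call $u:X\to\mathbb R$ a *$\rho$-supersolution at $x$* if $\int u\,dp\le u(x)+\rho\varepsilon^2$ for some step $p$ at $x$.

Given $v:X\to\mathbb R$ and $t>0$, we call $x\in X$ a *$t$-contact point with vertex* $y\in\mathbb R^N$ if $x$ minimizes $v+\frac t2|\cdot-y|^2$ over $X$. With $\xi=t(y-x)$, this means that

$$
v(z)\ge v(x)+\xi\cdot(z-x)-\frac t2|z-x|^2\qquad\text{for all }z\in X. \tag{3}
$$

Set $A=4L^2/\lambda$ and $C_0=74A^2/\eta$.

**Lemma 2.** *Let $1\le t\le\varepsilon^{-2}$. Let $x$ be a $t$-contact point of $v$ with vertex $y$, and put $\xi=t(y-x)$. Suppose that some step $p$ at $x$ satisfies*

$$
\int e^{v(z)-v(x)}\,dp(z)\le1+\varepsilon^2. \tag{4}
$$

*Then:*

**(a)** $|y-x|\le C_0/\sqrt t$.

**(b)** *If $x'$ is a $t'$-contact point of $v$ with vertex $y'$, and $|x'-x|\le\varepsilon/2$, then*

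$$
\Big|y'-x'-\frac{\xi}{t'}\Big|\le\Big(\frac92\eta+C_0\frac t{t'}\Big)\varepsilon .
$$

*Proof.* Put $w=v-v(x)$, $w_+=\max(w,0)$ and

$$g(z)=w(z)-\xi\cdot(z-x)+\frac t2|z-x|^2 .$$

By (3), $g\ge0$. Since $e^w\ge1+w+\frac12w_+^2$, (4) and (S1) give

$$
\int\Big(g+\frac12w_+^2\Big)dp\le\varepsilon^2\Big(1+L|\xi|+\frac12L^2t\Big)\le2L^2\varepsilon^2(t+|\xi|).
$$

By (S2), every small ball in $B_\varepsilon(x)$ therefore contains a point $z\in X$ with

$$
g(z)+w_+(z)^2\le A\varepsilon^2(t+|\xi|). \tag{5}
$$

We use this for two different balls.

(a) Write $\xi=|\xi|\zeta$ with $|\zeta|=1$. Take $z$ as in (5) in the small ball centred at $x+\varepsilon\zeta/2$. Then $(z-x)\cdot\zeta\ge\varepsilon/4$ and $|z-x|<\varepsilon$, so (3) gives $w(z)\ge\varepsilon|\xi|/4-t\varepsilon^2/2$. Using (5) and $t\varepsilon\le\sqrt t$, we get

$$
|\xi|\le2\sqrt t+4\sqrt{A(t+|\xi|)}\le6\sqrt{A(t+|\xi|)} .
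$$

Thus $|\xi|^2\le72A\max(t,|\xi|)$. As $t\ge1$, it follows that $|\xi|\le72A\sqrt t$. This proves (a). It also shows that the right side of (5) is at most $73A^2t\varepsilon^2$.

(b) Put $\xi'=t'(y'-x')$, and now write $\xi'-\xi=|\xi'-\xi|\zeta$ with $|\zeta|=1$. The small ball centred at $x'+2\eta\varepsilon\zeta$ lies in $B_\varepsilon(x)$. Take $z$ in it as in (5). Then $(z-x')\cdot\zeta\ge\eta\varepsilon$ and $|z-x'|\le3\eta\varepsilon$. The contact inequality (3) at $x'$ gives

$$
\begin{aligned}
\eta\varepsilon|\xi'-\xi|-\frac92t'\eta^2\varepsilon^2
&\le v(z)-v(x')-\xi\cdot(z-x')\\
&=g(z)-g(x')+\frac t2\big(|x'-x|^2-|z-x|^2\big)\\
&\le g(z)+\frac{t\varepsilon^2}{8}\le74A^2t\varepsilon^2 .
\end{aligned}
$$

Divide by $\eta\varepsilon t'$. ∎

## 3. Most cells are touched

Partition $\mathbb R^N$ into a grid of half-open cubes of side $\varepsilon/(2\sqrt N)$, called *cells*. Each cell has diameter $\varepsilon/2$. We write $|E|$ for Lebesgue measure, and in this section $B_r=B_r(0)$.

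Define the following constants, which depend only on $N,L,\lambda$:

$$
K=(2C_0/\eta)^2,\qquad D=\big(1+4\sqrt N(1+C_0)\big)^N,\qquad m=\lceil4D\rceil,
$$

$$
M=\exp(3K^m),\qquad \varepsilon_1=K^{-m/2}/L .
$$

Note that $C_0/K\le C_0/\sqrt K=\eta/2$ and $\varepsilon_1\le\min(\kappa,1/L)$.

**Lemma 3.** *Let $\varepsilon\le\varepsilon_1$, $\rho>0$ and $x_0\in X\cap B_1$. Let $u:X\to[0,\infty)$ be a $\rho$-supersolution at every point of $X\cap B_4$. Then more than half of the volume of $B_{1+\kappa}$ is filled by cells $Q\subset B_{1+\kappa}$ that contain a point $x\in X$ with*

$$u(x)\le M\big(u(x_0)+\rho\big).$$

*Proof.* Put $a=u(x_0)+\rho$ and $v=\log(1+u/a)$. Then $v\ge0$ and $v(x_0)\le1$. At each $x\in X\cap B_4$, the step given by the hypothesis satisfies (4), because

$$
\int e^{v(z)-v(x)}\,dp(z)=\frac{a+\int u\,dp}{a+u(x)}\le1+\frac{\rho\varepsilon^2}{a}\le1+\varepsilon^2 .
$$

*Locating the contact points.* Let $T=\{K,K^2,\dots,K^m\}$, so that $T\subset[1,\varepsilon^{-2}]$. Let $x$ be a $t$-contact point of $v$ with $t\in T$ and vertex $y\in B_1$. Comparison with $x_0$ gives

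$$
v(x)+\frac t2|x-y|^2\le1+2t\le3t .
$$

Hence $u(x)\le Ma$ and $|x-y|<3$. In particular $x\in B_4$, so Lemma 2 applies at $x$. Part (a) improves the distance bound to $|x-y|\le\eta/2\le\kappa/2$. The cell containing $x$ therefore lies in $B_{1+\kappa}$.

Let $\mathcal F$ be the family of cells that contain such a contact point. It remains to show that they have total volume greater than $\frac12|B_{1+\kappa}|$.

*Counting vertices.* Let $V_t(Q)$ be the set of $y\in B_1$ that are vertices of a $t$-contact point in $Q$. This set is relatively closed in $B_1$. Since $X$ is finite, every $y$ has a contact point. So for each $t\in T$, the sets $V_t(Q)$ with $Q\in\mathcal F$ cover $B_1$.

Fix $Q\in\mathcal F$, and let $t$ be the smallest element of $T$ with $V_t(Q)\neq\emptyset$. Choose a $t$-contact point $x\in Q$ with vertex $y\in B_1$, and put $\xi=t(y-x)$. By Lemma 2(b), for each $t'\in T$ the set $V_{t'}(Q)$ lies within distance $(\frac92\eta+C_0t/t')\varepsilon$ of the cube $Q+\xi/t'$. Hence

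$$
|V_{t'}(Q)|\le\Big(1+4\sqrt N\Big(\frac92\eta+C_0\frac t{t'}\Big)\Big)^N|Q| .
$$

There are three cases.

- If $t'<t$, then $V_{t'}(Q)$ is empty.
- If $t'=t$, then $|V_{t'}(Q)|\le D|Q|$.
- If $t'>t$, then $C_0t/t'\le\eta/2$, so $|V_{t'}(Q)|\le(1+20\sqrt N\eta)^N|Q|=\frac54|Q|$.

Summing over all openings and cells gives

$$
m|B_1|\le\sum_{Q\in\mathcal F}\sum_{t'\in T}|V_{t'}(Q)|\le\Big(D+\frac54m\Big)\sum_{Q\in\mathcal F}|Q|\le\frac32m\sum_{Q\in\mathcal F}|Q| .
$$

Therefore $\sum_{Q\in\mathcal F}|Q|\ge\frac23|B_1|=\frac8{15}|B_{1+\kappa}|$. ∎

## 4. The deterministic Hölder estimate

**Proposition 4.** *Let $0<R\le1$ and $\rho>0$, and let $X\subset B_{2R}$ be finite. Suppose that $u$ and $-u$ are $\rho$-supersolutions at every $x\in X$ with $B_{L\varepsilon}(x)\subset B_{2R}$. Then (2) holds for all $x,x'\in X\cap B_R$, with $C$ and $\gamma\in(0,1)$ depending only on $N,L,\lambda$.*

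*Proof.* *One scale.* First consider a normalized situation: $0\in X\subset B_5(0)$, $\varepsilon\le\varepsilon_1$, and $\pm u$ are $\rho$-supersolutions on $X\cap B_4(0)$. Let $\omega(r)$ be the oscillation of $u$ on $X\cap B_r(0)$. Put

$$
u_1=u-\min_Xu,\qquad u_2=\max_Xu-u,\qquad a_i=\min_{X\cap B_1(0)}u_i+\rho .
$$

Then $u_1+u_2=\omega(5)$ and $a_1+a_2=\omega(5)-\omega(1)+2\rho$.

Apply Lemma 3 to $u_1$ and to $u_2$. Each of the two families of cells fills more than half of $B_{1+\kappa}(0)$, so they share a cell. This cell contains points $x_1,x_2\in X$ with $u_i(x_i)\le Ma_i$.

The small ball $B$ centred at $x_1$ lies in both $B_\varepsilon(x_1)$ and $B_\varepsilon(x_2)$. By (S2) and the supersolution inequality for $u_i$ at $x_i$,

$$
\lambda\langle u_i\rangle_B\le u_i(x_i)+\rho\varepsilon^2\le(M+1)a_i\qquad(i=1,2).
$$

Add these two inequalities and put $\theta=\lambda/(M+1)\le\frac12$. This gives $\theta\,\omega(5)\le a_1+a_2$, that is,

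$$
\omega(1)\le(1-\theta)\,\omega(5)+2\rho. \tag{6}
$$

*Iteration.* Return to the setting of the proposition and fix $x\in X\cap B_R$. For $r\le R$, let $\omega(r)$ now be the oscillation of $u$ on $X\cap B_r(x)$.

Suppose that $\varepsilon/\varepsilon_1\le r\le R/5$. Then $L\varepsilon\le r$. So $\pm u$ are $\rho$-supersolutions on $X\cap B_{4r}(x)$, with steps supported in $B_{5r}(x)\subset B_{2R}$.

Rescale $X\cap B_{5r}(x)$ by $z\mapsto(z-x)/r$. This replaces $\varepsilon$ by $\varepsilon/r\le\varepsilon_1$ and $\rho$ by $r^2\rho$. Property (S2) and the support condition are scale invariant. The drift bound in (S1) is preserved because $L\varepsilon^2/r\le L(\varepsilon/r)^2$.

Thus (6) applies, and $F(r)=\omega(r)+r^2\rho$ satisfies

$$
F(r)\le(1-\theta)\,\omega(5r)+3r^2\rho\le(1-\theta)F(5r).
$$

Define $\gamma\in(0,1)$ by $5^{-\gamma}=1-\theta$. Given $x'\in X\cap B_R$, put $d=|x-x'|+\varepsilon/\varepsilon_1$. If $d\le R$, let $k\ge0$ be the largest integer with $5^{-k}R\ge d$. Then

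$$
|u(x)-u(x')|\le F(5^{-k}R)\le5^{-k\gamma}F(R)\le(5d/R)^\gamma\big(\operatorname{osc}u+R^2\rho\big).
$$

If $d>R$, the same final bound is trivial. This proves (2) with $C=5/\varepsilon_1$. ∎

## 5. The random cloud: proof of Theorem 1

We use Bernstein's inequality [4, (2.10)] in the following form. If $Y_1,\dots,Y_k$ are independent and centred, $|Y_j|\le2$, and $\sum_j\mathbb EY_j^2\le\sigma$, then

$$
\mathbb P\Big(\Big|\sum_jY_j\Big|\ge s\Big)\le2\exp\Big(-\frac{s^2}{2\sigma+4s/3}\Big)\qquad(s>0).
$$

Put $b=n\varepsilon^{N+2}$. We will choose $c\le\log2$. If $e^{-cb}>\frac12$, the claimed probability bound is negative and there is nothing to prove. So assume that $e^{-cb}\le\frac12$. In particular $n\varepsilon^N\ge b\ge1$. We discard the null event that two samples coincide.

*The good event.* Partition $\mathbb R^N$ into a grid of cubes of side $h=\eta\varepsilon/(2\sqrt N)$, called *tiles*. Every small ball contains the tile in which its centre lies. Put

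$$
\nu=\phi_0nh^N,\qquad \sigma=\phi_1n|B_\varepsilon|,\qquad s=\varepsilon\nu/2 .
$$

Both $\nu$ and $\sigma$ are universal multiples of $n\varepsilon^N$, and $s\le\sigma$.

Let $f$ be a Borel function with $|f|\le1$ that vanishes outside a ball of radius $\varepsilon$. By Bernstein's inequality, the sum of $f(Z_j)$ over a fixed set of indices differs from its expectation by less than $s$, except with probability at most

$$
2\exp\big(-s^2/(4\sigma)\big)=2e^{-c_1b}.
$$

Here $c_1>0$ is universal. We apply this to the following sums.

- For each tile $q\subset\Omega$, take $f=\mathbf 1_q$ and sum over all $j$. Since $\int\phi=1$, there are at most $n/\nu$ such tiles.
- For each $i$, condition on $Z_i=x$ and sum over $j\ne i$. Take for $f$ the function $\mathbf 1_{B_\varepsilon(x)}$ and each of the $N$ coordinates of $z\mapsto\varepsilon^{-1}(z-x)\mathbf 1_{B_\varepsilon(x)}(z)$.

Since $n\varepsilon^N\ge1$, there are at most $2^Jn$ sums, for a universal integer $J\ge1$. Choose $c=\min\{\log2,\ c_1/(J+1)\}$. The probability that some sum deviates by $s$ or more is at most

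$$
2^{J+1}ne^{-c_1b}\le2ne^{-cb}\big(2e^{-cb}\big)^J\le2ne^{-cb}.
$$

From now on assume that no sum does. This event does not depend on $u$, $\rho$ or the ball $B_{2R}$.

*Counts and barycentres.* Let $x\in\mathcal X$ with $B_\varepsilon(x)\subset\Omega$, and let $B\subset B_\varepsilon(x)$ be a small ball. A tile inside $B$ contains at least $\nu-s\ge\nu/2$ data points. Hence, for a universal $C_1\ge1$,

$$
\nu/2\le\#(\mathcal X\cap B)\le\#\big(\mathcal X\cap B_\varepsilon(x)\big)\le1+\sigma+s\le C_1\nu. \tag{7}
$$

By the symmetry of the ball,

$$\int_{B_\varepsilon(x)}(z-x)\phi(z)\,dz=\int_{B_\varepsilon(x)}(z-x)\big(\phi(z)-\phi(x)\big)\,dz .$$

After enlarging $C_1$, we therefore also have

$$
\Big|\sum_{z\in\mathcal X\cap B_\varepsilon(x)}(z-x)\Big|\le n\operatorname{Lip}(\phi)\,\varepsilon^2|B_\varepsilon|+\sqrt N\,\varepsilon s\le C_1\nu\varepsilon^2. \tag{8}
$$

*The extremal inequalities give steps.* Let $U_x$ be the uniform probability measure on $\mathcal X\cap B_\varepsilon(x)$. For any pair $(y,y')$ satisfying (1), put

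$$
p=\frac\alpha2(\delta_y+\delta_{y'})+\beta U_x .
$$

By (1), $p$ is supported in $B_{(\Lambda+\tau)\varepsilon}(x)$. By (1), (7) and (8),

$$
\Big|\int(z-x)\,dp(z)\Big|\le\Big(\frac\tau2+2C_1\Big)\varepsilon^2,
\qquad
\int f\,dp\ge\frac\beta{2C_1}\langle f\rangle_B\quad\text{for }f\ge0 .
$$

So $p$ is a step at $x$, with the universal constants $L=\Lambda+\tau+2C_1$ and $\lambda=\beta/(2C_1)$.

Now let $u$ be as in Theorem 1, and let $x\in\mathcal X$ satisfy $B_{L\varepsilon}(x)\subset B_{2R}$. Choose the pair that minimizes $u(y)+u(y')$. The inequality $\mathcal L^-u(x)\le\rho$ then reads $\int u\,dp\le u(x)+\rho\varepsilon^2$, so $u$ is a $\rho$-supersolution at $x$. With the maximizing pair, $\mathcal L^+u(x)\ge-\rho$ gives the same for $-u$.

Proposition 4, applied to $X=\mathcal X\cap B_{2R}$, yields (2). ∎
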